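\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}

\newcommand{\p}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\tS}{\widetilde S}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Determinantal quintics and cubic fourfolds]{Determinantal quintics and the rationality of cubic fourfolds of discriminant 14, 26 and 38}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general cubic fourfold in the Hassett divisor $\mathcal C_d$, $d=14,26,38$, contains a rational surface $S_d$ such that the quintics singular along $S_d$ map the cubic birationally onto $\p^4$. Russo and Staglian\`o established this by computing the linear system and its fibers with Macaulay2. We give a proof by hand, writing the five quintics as $4\times4$ determinants. For $d=14,26$ they are the maximal minors of one matrix, whose rows give the equations of the fibers. For $d=38$ they come from the standard quadratic transformation of a moving trisecant plane.
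\end{abstract}

\maketitle

\section*{Introduction}

Few families of smooth complex cubic fourfolds are known to be rational. The largest ones are among the divisors $\mathcal C_d$ which Hassett \cite{Has} defined in the moduli space. The classical example is $\mathcal C_{14}$, where Fano \cite{Fano} used the quadrics through a quintic del Pezzo surface. These define a map $\p^5\map\p^4$ whose fibers are secant lines, and a cubic containing the surface meets a general fiber in one further point.

Russo and Staglian\`o \cite{RS1} reached $\mathcal C_{26}$ and $\mathcal C_{38}$ by replacing secant lines with 5-secant conics. Following a suggestion of Koll\'ar, they then found in \cite{RS2} the maps contracting these conics. The surfaces involved are the following.
\begin{itemize}
\item $S_{14}\subset\p^5$ is the smooth projection, from a general point, of the octic surface in $\p^6$ defined by the plane quartics through eight general points.
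\item $S_{26}\subset\p^5$ is the projection of the rational normal scroll $S(3,4)\subset\p^8$ from the plane spanned by three general points of its secant variety. Its singularities are three nodes, that is, points with two smooth branches whose tangent planes meet only there.
\item $S_{38}\subset\p^5$ is the blow-up of the plane at ten general points, embedded by the complete system of curves of degree ten which are triple at these points.
\end{itemize}
The main result of \cite{RS2}, Theorems 2, 3 and 4 there, reads as follows.

\begin{mainthm}
Let $S=S_d\subset\p^5$ be general, with $d=14$, $26$ or $38$. Then $h^0(\I_S^2(5))=5$, and the general fiber of the associated map $\varphi:\p^5\map\p^4$ is a smooth conic meeting $S$ in a scheme of length $5$. A general cubic through $S$ is mapped birationally onto $\p^4$ by $\varphi$.
\end{mainthm}

A general member of $\mathcal C_d$ contains a general $S_d$, by \cite[Theorem 2]{RS1}, \cite{FV} and \cite{Nuer} respectively, so the Theorem provides it with an explicit birational map to $\p^4$. As in \cite{RS2}, this containment and the above description of the surfaces are taken from those papers, where they are partly checked by computer. The containment is not used in the proof of the Theorem.

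In \cite{RS2} both the dimension of the linear system and the shape of its fibers are obtained from Macaulay2 computations on random surfaces. The explanation by flops in \cite{RS3} also depends on machine verifications. The closest synthetic argument is \cite[Theorem 2]{RS1}, which derives the congruence of conics for $S_{14}$ from a Cremona transformation of $\p^6$, without considering the quintics.

The proof below needs no computer and does not assume that the congruences exist. We construct five quintics in a form which displays their fibers. Everything else follows at once: the conics prevent $S$ from lying on a quadric, so $\I_S$ is 3-regular, and then $h^0(\I_S^2(5))$ is an Euler characteristic. This reduction is in Section~\ref{red}, and the quintics are constructed in Sections~\ref{det} and~\ref{cre}. Section~\ref{comp} contains the two small matrices by which we check that an open condition is not empty. We do not treat the additional maps of \cite{RS2} onto linear sections of Grassmannians.

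The $3\times4$ matrix in Section~\ref{cre} was suggested by the degenerate Bordiga scroll detected in the base locus of $\varphi$ in \cite[Section 3]{RS2}. A Riemann--Roch count like ours is made for Enriques surfaces by Brooke and Marquand \cite{BM}, who check the required vanishing by machine. We obtain it from a theorem of Sidman \cite{Sid}.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccccc}
\hline
$d$ & $\tS$ & $h^0(H)$ & $H^2$ & $H\cdot K$ & $K^2$ & $\delta$\\
\hline\hline
$14$ & $\p^2$ blown up at $8$ points & $7$ & $8$ & $-4$ & $1$ & $0$\\
$26$ & $S(3,4)$ & $9$ & $7$ & $-9$ & $8$ & $3$\\
$38$ & $\p^2$ blown up at $10$ points & $6$ & $10$ & $0$ & $-1$ & $0$\\
\hline
\end{tabular}
\medskip
\caption{The normalization $\tS$ of $S_d$, its hyperplane class $H$, its canonical class $K$, and the number $\delta$ of nodes of $S_d$.}\label{tab}
\end{table}

\section{Quintics with double points along a surface and 5-secant conics}\label{red}

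We work over $\mathbb C$. By a fiber of a rational map we mean the closure of a fiber, and $\p(V)$ is the space of lines in $V$.

\begin{prop}\label{five}
Let $S$ be one of $S_{14}$, $S_{26}$, $S_{38}$. Suppose that five quintics singular along $S$ define a map $\varphi:\p^5\map\p^4$ whose general fiber $\Gamma$ is a smooth conic meeting $S$ in length at least $5$. Then these quintics are a basis of $H^0(\I_S^2(5))$, and the Theorem holds for $S$.
\end{prop}

\begin{proof}
Put $\I=\I_S$. In analytic coordinates at a node we have $\I=I_1\cap I_2$, with $I_1=(x_1,x_2,y)$ and $I_2=(x_3,x_4,y)$. Comparing monomials shows that $\I^2=I_1^2\cap I_2^2$ and that $I_1^2+I_2^2$ has colength $10$. In particular our quintics are sections of $\I^2(5)$. They are independent because $\varphi$ is dominant. One of them does not contain $\Gamma$, so $\Gamma\cap S$ has length exactly $5$ by B\'ezout's theorem. A quadric through $S$ would contain the general fiber of $\varphi$, so $H^0(\I(2))=0$.

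We have $H^2(\Oo_S)=H^1(\Oo_S(1))=0$. On $\tS$ this follows from Table~\ref{tab} and Riemann--Roch. It descends to $S_{26}$ because the six points over the nodes are linearly independent in $\p^8$. So $\Oo_S$ is 2-regular and
\[
h^0(\Oo_S(2))=1+2H^2-H\cdot K-\delta=21=h^0(\Oo_{\p^5}(2)).
\]
Hence $H^1(\I(2))=0$, and $\I$ is 3-regular.

By \cite[Proposition 1.5]{Sid}, if an $m$-regular and an $n$-regular coherent sheaf on projective space are locally free outside a closed set of dimension at most two, their tensor product is $(m+n)$-regular. So $\I\otimes\I$ and its direct summand $\Sym^2\I$ are 6-regular. The surjection $\Sym^2\I\to\I^2$ is an isomorphism outside the nodes, hence $H^i(\I^2(5))=0$ for $i>0$. Let $\mathcal N$ be the normal bundle of the immersion $\tS\to\p^5$. The description of $\I^2$ at the nodes, the conormal and Euler sequences, and Riemann--Roch give in turn
\begin{align*}
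h^0(\I^2(5))&=252-\chi(\Oo_{\tS}(5H))-\chi(\mathcal N^*(5H))+10\delta\\
&=252-6\chi(\Oo_{\tS}(4H))+\chi(\Omega_{\tS}(5H))+10\delta\\
&=252-6(1+8H^2-2H\cdot K)+(K^2-10+25H^2)+10\delta.
\end{align*}
This equals $5$ for each row of Table~\ref{tab}.

Finally, $\I(3)$ is globally generated. So the cubics through $S$ cut on $\Gamma$, residually to $\Gamma\cap S$, a base point free series of degree one. A general such cubic therefore meets a general fiber in exactly one point outside the base locus of $\varphi$. It is irreducible since $H^0(\I(2))=0$, so it is mapped birationally onto $\p^4$.
\end{proof}

\subsection{Matrices with three linear rows and one quadratic row}
A $4\times4$ determinant with three linear rows and one quadratic row is a quintic, and it is singular wherever the matrix has rank at most two. All our quintics arise in this way.

Let $N$ be a $4\times5$ matrix of forms on $\p^5$, with linear rows $N_1,N_2,N_3$ and a quadratic row $N_4$. For $g\in\p^4$, let $\Gamma_g\subset\p^5$ be the scheme $Ng=0$, which is defined by three linear equations and a quadratic one. We call $N$ \emph{good} if, for some $g$, the scheme $\Gamma_g$ is a smooth conic containing a point where $N$ has rank four. This is an open condition on the pair $(N,g)$.

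\begin{prop}\label{matrix}
Let $S$ be as above, and let $N$ be a good matrix which is not zero at any node of $S$. Suppose that on $\tS$:
\begin{enumerate}
\item $\xi_1N_1+\xi_2N_2+\xi_3N_3=0$, where the $\xi_i$ are sections without common zeros of a line bundle $\Oo(M)$ with $H^2-H\cdot M+M^2=5$;
\item $N_4$ is locally a combination of $N_1,N_2,N_3$ with regular coefficients.
\end{enumerate}
Then the maximal minors of $N$ satisfy the hypothesis of Proposition~\ref{five}.
\end{prop}

\begin{proof}
The matrix has rank at most two along $S$, so its maximal minors are singular there. Where it has rank four, the signed minors span its kernel. Thus $\varphi(p)=\ker N(p)$, and the fiber over a general $g$ is the smooth conic $\Gamma_g$. This conic avoids the nodes and is not contained in $S$. By (1) and (2), $\Gamma_g\cap S$ is the zero scheme of the section $(N_1g,N_2g,N_3g)$ of the rank two bundle
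\[
\ker\bigl(\xi:\Oo(H)^{3}\to\Oo(H+M)\bigr).
\]
Its length is therefore the second Chern class $H^2-H\cdot M+M^2=5$.
\end{proof}

\section{Birational maps to $\p^4$ via maximal minors for cubics in $\mathcal C_{14}$ and $\mathcal C_{26}$}\label{det}

We begin with a normal form for $S_{14}$. Let $\Sigma\subset\p^2$ consist of eight general points. The nonzero cohomology groups of $\I_\Sigma(4)$, $\I_\Sigma(3)$, $\I_\Sigma(2)$ have dimensions $h^0=7$, $h^0=2$, $h^1=2$ respectively. So Beilinson's spectral sequence \cite{Bei} gives a resolution
\[
0\to\Omega_{\p^2}(1)^2\oplus\Oo(-1)^2\to\Oo^7\to\I_\Sigma(4)\to0 .
\]
The first map amounts to a $3\times2$ matrix $B$ and a $2\times3$ matrix $C$ of linear forms on $\p^6$. The image in $\p^6$ of a general $\xi\in\p^2$ is the point where the columns of $B$ are proportional to $\xi$ and $C\xi=0$. Dropping rank along eight reduced points is an open condition on such maps, and the cokernel is then the twisted ideal of the points. So we may take $(B,C)$ general.

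Let $o\in\p^6$ be the center of projection. Since $C(o)B(o)$ is invertible, we can choose bases such that
\[
B=\begin{pmatrix}A\\u\end{pmatrix},\qquad C=\begin{pmatrix}\adj A+D& v\end{pmatrix},
\]
where $A$ and $D$ are $2\times2$ blocks, $A(o)$ is the identity, and $u,D,v$ vanish at $o$. For $\xi=\binom z1$ with $z\in\mathbb C^2$, the equations become $A=zu$ and $v=-Dz$. Put
\[
u=(x_1,-x_0),\quad D=\begin{pmatrix}x_2&x_4\\x_3&x_5\end{pmatrix},\quad
w=(-A_{12},\,A_{11}-A_{22},\,A_{21},\,-v_1,\,-v_2).
\]
Then $x_0,\dots,x_5$ are coordinates on $\p^5$, and $w=(w_0,\dots,w_4)$ is a row of five general linear forms in them. On a dense open subset of $S_{14}$ we have
\begin{equation}\label{rel14}
w=z_1(x_0,x_1,0,x_2,x_3)+z_2(0,x_0,x_1,x_4,x_5).
\end{equation}
The coordinate lost in the projection is $t=A_{11}=z_1x_1$, a regular section of $\Oo(H)$. Substituting \eqref{rel14} shows that $t\,(x_0,\dots,x_5)=q(x)$ on $S_{14}$, where
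\begin{multline*}
q(x)=(w_0x_1,\ w_1x_1-w_2x_0,\ w_3x_1-w_2x_4,\ w_4x_1-w_2x_5,\\
w_1x_4-w_3x_0+w_0x_2,\ w_1x_5-w_4x_0+w_0x_3).
\end{multline*}

\begin{thm}\label{t14}
The Theorem holds for a general $S_{14}$, and $\varphi$ is given by the maximal minors of
\[
N=\begin{pmatrix}
x_0&x_1&0&x_2&x_3\\
0&x_0&x_1&x_4&x_5\\
w_0(x)&w_1(x)&w_2(x)&w_3(x)&w_4(x)\\
w_0(q)&w_1(q)&w_2(q)&w_3(q)&w_4(q)
\end{pmatrix}.
\]
\end{thm}

\begin{proof}
Relation \eqref{rel14} is condition (1) of Proposition~\ref{matrix}, with $M$ the class of a line of $\p^2$; indeed $8-4+1=5$. Condition (2) holds because $N_4=tN_3$ on $S_{14}$. The matrix is good for the row $w$ of Subsection~\ref{ex14}, hence for general $w$.
\end{proof}

We turn to $S_{26}$. Here $\tS$ is the scroll over $\p^1$ with $H^0(H)=H^0(\E)$, where $\E=\Oo(3)\oplus\Oo(4)$. Over the nodes lie six general points of $\tS$. The local sections of $\E$ vanishing at them form a subsheaf $\E'\simeq\Oo(1)\oplus\Oo$. Let $s,t$ be a basis of the sections of its first summand, and let $w$ generate the second. Then $s/t$ is the coordinate on $\p^1$. Complete $s,t,w$ to coordinates on $\p^5$ by $z_1,z_2,z_3$, so that the nodes are the last three coordinate points.

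As a rational section of $\E'$, the coordinate $z_a$ has simple poles at the two rulings through the $a$-th node, and no other poles. Hence $S_{26}$ is parametrized by $(s:t:w)$ and
\begin{equation}\label{rel26}
z_a=\frac{b_a(s,t)\,w+c_a(s,t)}{q_a(s,t)},\qquad a=1,2,3,
\end{equation}
with binary forms $q_a,b_a,c_a$ of degrees $2,2,3$. Let $\mathcal U$ be the irreducible variety of such data for which $q_1q_2q_3$ is square-free and each triple $q_a,b_a,c_a$ has no common root. Every point of $\mathcal U$ defines a globally generated bundle $\E=\E'+\sum\Oo z_a$ of degree seven, hence a scroll $\tS\to\p^5$ with six points where $s=t=w=0$. We have just seen that a general $S_{26}$ arises in this way, so we may take the data general in $\mathcal U$.

Over $\mathcal U$ consider the restriction map
\begin{equation}\label{res}
\left\{\begin{array}{c}\text{quadratic forms without}\\ \text{the monomials } z_1^2,z_2^2,z_3^2\end{array}\right\}\longrightarrow
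\left\{\begin{array}{c}\text{sections of }\Oo_{\tS}(2H)\\ \text{vanishing at the six points}\end{array}\right\}.
\end{equation}
Both sides have constant dimension $18$. Indeed $h^0(\Sym^2\E)=24$, and the six points already impose independent conditions on $H^0(\E)$, because $H^1(\E')=0$. Let $\mathcal U'\subset\mathcal U$ be the open set where \eqref{res} is bijective. It is not empty by Subsection~\ref{ex26}.

If three linear forms satisfy $\alpha s^2+2\beta st+\gamma t^2=0$ on $\tS$, then
\begin{equation}\label{rho}
\rho(\alpha,\beta,\gamma):=\alpha\,\frac st+\beta=-\gamma\,\frac ts-\beta
\end{equation}
is a regular section of $\Oo_{\tS}(H)$. Two such triples are $(2t,-s,0)$ and $(0,t,-2s)$, with $\rho=s$ and $\rho=t$. Three more come from \eqref{rel26}, by writing
\[
q_az_a-b_aw-c_a=\alpha_as^2+2\beta_ast+\gamma_at^2
\]
with $\alpha_a,\beta_a,\gamma_a$ depending linearly on the data. Over $\mathcal U'$, the section $w\,\rho(\alpha_a,\beta_a,\gamma_a)$ is the image under \eqref{res} of a unique quadric $Q_a$, which depends regularly on the data.

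\begin{thm}\label{t26}
The Theorem holds for a general $S_{26}$, and $\varphi$ is given by the maximal minors of
\[
N=\begin{pmatrix}
2t&0&\alpha_1&\alpha_2&\alpha_3\\
-s&t&\beta_1&\beta_2&\beta_3\\
0&-2s&\gamma_1&\gamma_2&\gamma_3\\
ws&wt&Q_1&Q_2&Q_3
\end{pmatrix}.
\]
\end{thm}

\begin{proof}
The relation $s^2N_1+2stN_2+t^2N_3=0$ gives condition (1) of Proposition~\ref{matrix}, with $M$ twice a ruling; indeed $7-2+0=5$. Condition (2) follows from $N_4=w\,\rho(N_1,N_2,N_3)$ and \eqref{rho}. At the $a$-th node, $\alpha_a,2\beta_a,\gamma_a$ are the coefficients of $q_a$, so $N$ is not zero there. The matrix is good at the point of $\mathcal U'$ given in Subsection~\ref{ex26}, hence at a general one.
\end{proof}

\section{A birational map to $\p^4$ via quadratic transformations of trisecant planes for cubics in $\mathcal C_{38}$}\label{cre}

Let $\sigma:S=S_{38}\to\p^2$ be the blow-up of $p_1,\dots,p_{10}$. Let $L$ be the class of a line and $E=\sum E_i$ the exceptional divisor, so that $K=-3L+E$ and $H=L-3K$. We shall sweep out $\p^5$ by trisecant planes of $S$ parametrized by $\p^3$. On each plane, $\varphi$ will be the quadratic transformation based at the three points of $S$.

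\subsection{Two families of planes}
Let $D_i\sim E_i-K$ be the smooth cubic through the nine points other than $p_i$. Since $H\cdot D_i=3$, it is a plane cubic in $\p^5$ as well. The bundle $\Oo_{D_i}(D_i)=\Oo_{D_i}(-K)$ has degree zero, and its square is nontrivial by generality. Hence $h^0(2D_i)=1$, and the classes $-K$, $-2K$ and $D_i-K$ are not effective. By Riemann--Roch, $\Oo(-K)$ has no cohomology, $H^1(\Oo(D_i))=0$, and $h^1(\Oo(-2K))=2$.

The rank two bundle $\R=\sigma^*(\Omega_{\p^2}(5))(-E)$ has $c_1=K+H$ and $c_2=3$. Put
\begin{gather*}
R=H^0(\R),\qquad P=H^0(\R^*(H)),\qquad V=H^0(\Oo(H)),\\
W=H^1(\R^*(-2K)),\qquad J=H^1(\Oo(-2K)).
\end{gather*}
Thus $\p^5=\p(V^*)$ and $\dim J=2$. Contraction with $r\in R$ gives maps $P\to V$ and $W\to J$. Let $Z_r\subset S$ be the zero scheme of $r$.

\begin{lem}\label{planes}
The spaces $R$, $P$, $W$ have dimensions $4$, $3$, $5$. For every $r\neq0$ the map $P\to V$ is injective and the map $W\to J$ is surjective. For $[r]$ in the complement $U\subset\p(R)$ of ten points, $Z_r$ has length three and there are exact sequences
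\begin{equation}\label{seqs}
\begin{gathered}
0\to P\to V\to H^0(\Oo_{Z_r}(H))\to0,\\
0\to H^0(\Oo_{Z_r}(-2K))\to W\to J\to0.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The section of $\Omega_{\p^2}(2)$ vanishing at $p_i$ gives an exact sequence
\begin{equation}\label{ext}
0\to\Oo(D_i)\to\R\to\Oo(4L-E-E_i)\to0,
\end{equation}
and so a section $r_i\in R$ with zero scheme $D_i$. The quartics which are double at $p_i$ and pass through the other nine general points form a vector space of dimension three, and none of them is triple at $p_i$. Hence $\dim R=4$ and $H^0(\R(-E_i))=0$. In particular no $r\ne0$ vanishes along an $E_i$.

Suppose that $r\neq0$, viewed as a section of $\Omega_{\p^2}(5)$, has a zero divisor of degree $k>0$. Then $k\leq 3$. For $k=1,2,3$ this divisor contains at most $2,5,9$ of the points $p_j$, while the residual section of $\Omega_{\p^2}(5-k)$ has at most $c_2=7,3,1$ zeros. Since $r$ vanishes at all ten points, $k=3$ and $[r]=[r_i]$ for some $i$. So $Z_r$ has length three on $U=\p(R)\setminus\{[r_1],\dots,[r_{10}]\}$.

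For $[r]\in U$, twist the Koszul sequence $0\to\Oo(-K-H)\to\R^*\to\I_{Z_r}\to0$ by $H$ and by $-2K$. The kernels become $\Oo(-K)$ and $\Oo(-L)$, which have no cohomology. Therefore
\[
P\simeq H^0(\I_{Z_r}(H)),\qquad W\simeq H^1(\I_{Z_r}(-2K)).
\]
This gives the second sequence in \eqref{seqs}, together with $\dim W=5$ and $\dim P\ge3$.

For $r=r_i$, use instead the dual $0\to\Oo(D_i-K-H)\to\R^*\to\Oo(-D_i)\to0$ of \eqref{ext}. As $H^0(\Oo(D_i-K))=0$, the space $P$ injects into $H^0(\Oo(H-D_i))\subset V$, which has dimension three. Hence $\dim P=3$, and the first sequence in \eqref{seqs} follows. As $H^2(\Oo(D_i-L))=H^1(\Oo_{D_i}(-2K))=0$, both maps $W\to H^1(\Oo(-2K-D_i))\to J$ are surjective.
\end{proof}

By Lemma~\ref{planes}, the varieties
\begin{align*}
Y_1&=\{(r,p)\in\p(R)\times\p^5:\ p\text{ annihilates }rP\},\\
Y_2&=\{(r,f)\in\p(R)\times\p(W):\ rf=0\text{ in }J\}
\end{align*}
are $\p^2$-bundles over $\p(R)=\p^3$, hence smooth irreducible fivefolds. They are cut out by three and by two equations of bidegree $(1,1)$. So their fibers over $\p^5$ and over $\p(W)=\p^4$ are nonempty linear spaces. It follows that $Y_1\to\p^5$ is birational and that the general fiber of $Y_2\to\p^4$ is a line.

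Write the equations of $Y_1$ as $A(p)r=0$, with $A$ a $3\times4$ matrix of linear forms. The inverse of $Y_1\to\p^5$ is given by the vector $r(p)$ of signed maximal minors of $A(p)$.

\subsection{The quadratic transformation}
We use the classical description of the standard quadratic transformation as inversion in a cubic algebra. Let $a$ belong to a commutative algebra which is free of rank three. The determinant of multiplication by $a$ is the norm $\Nm a$. By Cayley--Hamilton, the adjugate matrix is multiplication by an element $a^\#$. It is quadratic and multiplicative in $a$, it satisfies $aa^\#=\Nm a$, and it vanishes exactly when multiplication by $a$ has rank at most one. In $\mathbb C^3$ we have $a^\#=(a_2a_3,a_1a_3,a_1a_2)$. For a line bundle $\mathcal L$ on a finite flat triple cover $\tau$, these maps glue to a quadratic map $\tau_*\mathcal L\to\tau_*(\mathcal L^{-1})\otimes\Nm\mathcal L$. Here $\Nm\mathcal L=\det\tau_*\mathcal L\otimes(\det\tau_*\Oo)^{-1}$ is multiplicative in $\mathcal L$.

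Let $T\subset S\times U$ be the zero scheme of the tautological section of $\R\boxtimes\Oo(1)$. The projection $\tau:T\to U$ is finite and flat, with fibers $Z_r$. In what follows, twists by integers come from $U$. Put
\[
\A=\Oo_T(2K)(2),\qquad \B=\Oo_T(-2K)(1).
\]
By adjunction $\A=\omega_\tau(-H)$, so $\tau_*\A$ is dual to $\tau_*\Oo_T(H)$. As $r$ varies, the sequences \eqref{seqs} become
\begin{gather*}
0\to P\otimes\Oo(-1)\to V\otimes\Oo\to\tau_*\Oo_T(H)\to0,\\
0\to\tau_*\B\to W\otimes\Oo\to J\otimes\Oo(1)\to0.
\end{gather*}
Hence $Y_1=\p(\tau_*\A)$ and $Y_2=\p(\tau_*\B)$ over $U$, with $\det\tau_*\A=\Oo(-3)$ and $\det\tau_*\B=\Oo(-2)$. Thus $\Nm\B=(\Nm\A)(1)$, while $\A\otimes\B=\tau^*\Oo(3)$ has norm $\Oo(9)$. Since $\operatorname{Pic}U=\mathbb Z$, we get $\Nm\A=\Oo(4)$ and $\Nm\B=\Oo(5)$. The adjugates are therefore quadratic maps
\begin{equation}\label{sharp}
\tau_*\A\longrightarrow(\tau_*\B)(1),\qquad \tau_*\B\longrightarrow(\tau_*\A)(2).
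\end{equation}
On invertible elements both are inversion, up to a scalar. So they define a birational map $Y_1\map Y_2$ and its inverse.

\begin{thm}\label{t38}
The Theorem holds for a general $S_{38}$, and $\varphi$ is the composition
\[
\p^5\map Y_1\map Y_2\to\p(W)=\p^4 .
\]
\end{thm}

\begin{proof}
We check the hypothesis of Proposition~\ref{five} for this composition.

\emph{It is given by quintics singular along $S$.} The first map in \eqref{sharp} defines a section of $W\otimes\Oo(1,2)$ on the part of $Y_1\subset\p^3\times\p^5$ over $U$. It extends across the ten missing planes, which have codimension three. It then lifts to $\p^3\times\p^5$ by the Koszul complex of $Y_1$, because $H^i(\Oo(1-i,2-i))=0$ for $i=1,2,3$. So its components are $Q_j(p)r$, where $Q_1,\dots,Q_5$ are rows of four quadrics. Our map is given by the quintics
\[
Q_j(p)\,r(p)=\det\begin{pmatrix}A(p)\\Q_j(p)\end{pmatrix},\qquad j=1,\dots,5.
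\]
Let $x\in S$. The sections $r\in R$ vanishing at $x$ form a space of dimension at least two, and $A(x)$ kills them. For such an $r$ with $[r]\in U$, evaluation at $x$ is an element of $H^0(\Oo_{Z_r}(H))^*$ annihilated by the maximal ideal of $x$. Multiplication by it has rank one, so its adjugate is zero, that is, $Q_j(x)r=0$. Hence the five matrices have rank at most two at $x$, and the quintics are singular there.

\emph{Its general fiber is a conic.} An element of $\Oo_{Z_r}$ whose multiplication has rank one lies in the socle at some point of $Z_r$. These socles are one-dimensional, since $Z_r$ is a local complete intersection. So the second map in \eqref{sharp} vanishes at no more than three points of each plane of $Y_2$ over $U$. Together with the ten missing planes, these points form a set of dimension at most three. The fiber $\Lambda\times\{f\}$ of $Y_2$ over a general $f\in\p^4$ avoids this set.

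Thus $\Lambda\subset U$ is a line, $f$ defines a section $\mu$ of $\B$ on $\tau^{-1}(\Lambda)$, and $\mu^\#$ is a nowhere vanishing section of
\[
(\tau_*\A)(2)|_\Lambda\subset V^*\otimes\Oo_\Lambda(2).
\]
It defines a morphism $\gamma:\Lambda\to\p^5$ with $\gamma^*\Oo(1)=\Oo_\Lambda(2)$. This is the restriction of the birational map $Y_2\map\p^5$ to a general fiber, so it is birational onto its image. Therefore $\gamma$ embeds $\Lambda$ as a smooth conic $\Gamma$, which is the fiber over $f$ of our map.

\emph{The conic is 5-secant.} The norm $\Nm\mu$ is a nonzero section of $\Oo_\Lambda(5)$. Let $\Xi\subset\Lambda$ be its zero scheme, of length five, and let $Z\subset\tau^{-1}(\Lambda)$ be the zero scheme of $\mu$. Locally $\tau_*\Oo_Z$ is the cokernel of the $3\times3$ matrix of multiplication by $\mu$. This matrix has corank at most one everywhere, so $\tau$ maps $Z$ isomorphically onto $\Xi$.

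The morphism $\gamma$ is defined by the functional $v\mapsto\Tr(\mu^\#v)$ on $\tau_*\Oo_T(H)|_\Lambda$, where $\Tr:\tau_*\omega_\tau\to\Oo$ is the trace of duality. This functional sends multiples of $\mu$ to multiples of $\Nm\mu$. On $\Xi$ it therefore factors through the invertible $\Oo_\Xi$-module $\tau_*\Oo_Z(H)$. In other words $\gamma|_\Xi$ is the composition $\Xi\simeq Z\to S\subset\p^5$. So $\Gamma\cap S$ has length at least five.
\end{proof}

\section{Computations}\label{comp}

It remains to exhibit the two good matrices used in Section~\ref{det}.

\subsection{The case $d=14$}\label{ex14}
For $w=(x_1,0,x_4,x_0,x_2)$, the matrix of Theorem~\ref{t14} is
\[
N=\begin{pmatrix}
x_0&x_1&0&x_2&x_3\\
0&x_0&x_1&x_4&x_5\\
x_1&0&x_4&x_0&x_2\\
-x_0x_4&0&x_1x_2-x_0^2&x_1^2&x_0x_1-x_4^2
\end{pmatrix}.
\]
Its last column defines a smooth conic through $(0:1:0:0:0:0)$. At this point the first four columns form a permutation matrix. So $N$ is good.

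\subsection{The case $d=26$}\label{ex26}
Take $(q_1,q_2,q_3)=(s^2-t^2,\,2st,\,s^2+t^2)$ and $z_a=wq_{a+1}/q_a$, with indices modulo three.

We first show that \eqref{res} is injective. Its kernel is graded by the degree in $w,z_1,z_2,z_3$, and there is no relation in degree zero. A relation in degree one reads $l_0+\sum l_aq_{a+1}/q_a=0$, with the $l_a$ linear in $s,t$. Looking at poles, $q_a$ divides $l_a$, so the relation is trivial. In degree two, the seven monomials restrict to $w^2$ and the $w^2q_a/q_b$ with $a\ne b$. A relation among them gives a ternary cubic without pure cubes which vanishes on the conic $q_1^2+q_2^2=q_3^2$. Its residual linear factor vanishes at the three coordinate points, so it is zero. Hence the data lie in $\mathcal U'$.

By \eqref{rho}, the sections $\rho(\alpha_a,\beta_a,\gamma_a)$ are $wq_3/q_1$, $-wq_1/q_2$ and $-wq_2/q_3$. The matrix of Theorem~\ref{t26} is therefore
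\[
N=\begin{pmatrix}
2t&0&z_1&-w&z_3-w\\
-s&t&-w&z_2&0\\
0&-2s&-z_1&-w&z_3+w\\
ws&wt&z_1z_2&-z_2z_3&-z_1z_3
\end{pmatrix}.
\]
For $g=(1:0:1:0:1)$, the scheme $\Gamma_g$ is the smooth conic
\[
s=-w,\qquad t=-z_3,\qquad z_1=z_3+w,\qquad w^2=z_1(z_2-z_3).
\]
It contains the point $(s,t,w,z_1,z_2,z_3)=(0,-1,0,1,1,1)$, where the first four columns have determinant $2$. So $N$ is good, and the proof of the Theorem is complete.

\begin{thebibliography}{RS23}

\bibitem[Bei78]{Bei} A.~A.~Beilinson, \emph{Coherent sheaves on $\p^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BM26]{BM} C.~Brooke and L.~Marquand, \emph{Birational cubic fourfolds via an Enriques Cremona transformation}, arXiv:2609.10353.

\bibitem[Fan43]{Fano} G.~Fano, \emph{Sulle forme cubiche dello spazio a cinque dimensioni contenenti rigate razionali del $4^\circ$ ordine}, Comment. Math. Helv. \textbf{15} (1943), 71--80.

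\bibitem[FV18]{FV} G.~Farkas and A.~Verra, \emph{The universal K3 surface of genus 14 via cubic fourfolds}, J. Math. Pures Appl. \textbf{111} (2018), 1--20.

\bibitem[Has00]{Has} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[Nue17]{Nuer} H.~Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[RS18]{RS2} F.~Russo and G.~Staglian\`o, \emph{Explicit rationality of some cubic fourfolds}, arXiv:1811.03502.

\bibitem[RS19]{RS1} F.~Russo and G.~Staglian\`o, \emph{Congruences of 5-secant conics and the rationality of some admissible cubic fourfolds}, Duke Math. J. \textbf{168} (2019), 849--865.

\bibitem[RS23]{RS3} F.~Russo and G.~Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. \textbf{25} (2023), 2435--2482.

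\bibitem[Sid02]{Sid} J.~Sidman, \emph{On the Castelnuovo--Mumford regularity of products of ideal sheaves}, Adv. Geom. \textbf{2} (2002), 219--229.

\end{thebibliography}

\end{document}
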